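# A Coded Strategy for Dense Neural Networks in Which Every Neuron Is Unreliable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neuron in a fully connected layer reads every neuron of the previous layer, so one fault can spoil an entire layer. We give two results that overcome this obstacle. First, an arbitrary $n\times n$ matrix with polynomially bounded entries can be applied to a coded vector, to inverse-polynomial accuracy, by $O(\log n)$ layers of $O(n)$ neurons, while an adversary overwrites a constant fraction of every layer. The technique, "recorded feedback," lets the faults enter the product, records their effect, and cancels it at geometrically decreasing scales. Second, every threshold network with $L$ layers of $n$ neurons and polynomially bounded integer weights can be simulated exactly against the same adversary. The simulating network has width $O(n^{1+\varepsilon})$ and depth $O(L\log^2 n)$, or width $O(n)$ and depth $O(Ln^{\varepsilon})$. It consists only of $\tanh$ neurons with $O(\log n)$ bits of precision, and the neurons that correct errors are as unreliable as all others. In contrast, bounded fan-in Boolean circuits can need $\Omega(n^2/\log n)$ gates for a single layer, even without faults. The result extends to quantized deep networks with activations such as ReLU.

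## I. Introduction

Von Neumann [1] asked how networks of unreliable neurons can compute reliably. Coded computing has returned to this question for deep neural networks (DNNs). Dutta, Bai, Jeong, Low and Grover [2] encode the weight matrices with Generalized PolyDot codes, and remove the master node by letting each of $P$ processors run a complete decoder. Their overhead guarantee needs $P^4=o(n)$. Their adversarial model also assumes that encoding, decoding and activation are error-free. They close with the goal of biologically inspired networks that are themselves error-resilient. In such a network a node is one neuron, which can only form a weighted sum and apply an activation.

Most of the theory of fault tolerance concerns gates of bounded fan-in. Logarithmic redundancy handles random faults [1], [3], and Spielman [4] obtained much smaller failure probabilities by computing on codewords. Gál and Szegedy [5] introduced an adversary who corrupts a fraction of each layer. For general circuits with a circuit-independent encoding, Anshu, Breuckmann, Golowich, Nguyen and Vazirani [6] recently tolerated a fraction $2^{-O(\log^{2/3}N)}$ of the $N$ bits in each layer.

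No result of this type can preserve the size of a dense network. There are at least $2^{n^2}$ different threshold layers of width $n$, because each output may be the AND of any set of inputs. By counting, some layers need $\Omega(n^2/\log n)$ Boolean gates of bounded fan-in.

Less is known for large fan-in. Reischuk [7] protects threshold circuits with polynomial overhead when the fault probabilities are known exactly, and proves negative results on depth when they are not. El Mhamdi and Guerraoui [8] bound the damage that faulty neurons cause in a given network. Zlokapa et al. [9] use grid codes against random noise.

This work makes the following contributions.

**1. Coded dense layers.** We apply an arbitrary dense linear map at constant rate and logarithmic depth, against a constant fraction of adversarial neurons in each layer (Theorem 3).

**2. A coded strategy for whole networks.** We simulate every threshold network against this adversary, using $O(n^{1+\varepsilon})$ neurons in total for each original layer (Theorem 1).

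Three difficulties have to be addressed.

- **Dense connections.** The adversary acts after the last correction, so a dense sum is always formed from corrupted inputs.
- **Nonlinear activation.** The activation must act on codewords, in a code that small groups of neurons can correct.
- **Finite precision.** Correcting large errors amplifies small ones, and these must not accumulate with depth.

### A. Why does feedback help with dense layers?

A faulty neuron sends the same wrong value to all of its readers. Suppose that the next layer is meant to read $x$ but actually reads $z$. It can output an exact codeword for $Wz$, and it can also subtract an exact codeword for $z$ from a stored codeword for $x$. The network then holds part of the answer and an exact record of what remains to be multiplied. If the remainder is at most half as large as $x$, it can be amplified and processed again.

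The iteration builds on the truncation algorithm of Lyubarskii and Vershynin for Kashin representations [10], and on analog-to-digital conversion with imperfect quantizers [11]. We also use expander codes [12], [13] in their real version [14], and tensor powers of well-spread subspaces [15]. Switching a tensor code one direction at a time follows [4], [6]. Tanner codes with a multiplication property were constructed over finite fields in [16], [17]. We give a simple real construction, which places its checks on lines in small-bias directions as in [18].

### B. Organization

Section II states the problem and the main theorem, and Section III gives a motivating example. Section IV introduces the codes. Sections V and VI treat dense layers and activation, and Section VII combines them. Section VIII extends the result to quantized DNNs. Three supporting lemmas are proved in the appendices.

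## II. System Model and Problem Formulation

**Network to be protected.** A *threshold network* of width $n$ and depth $L$ computes
$$x^{l}=\operatorname{sgn}(W^l x^{l-1}+\theta^l)\in\{\pm1\}^n,\qquad l=1,\dots,L.$$
The weights and biases are integers of magnitude at most $n^c$. We assume that no pre-activation is ever zero. This can be arranged by doubling all weights and biases and adding one to each bias.

**System model.** The physical network has $P$ neurons in each layer and computes $y^j=\tanh(A^jy^{j-1}+b^j)$. Only consecutive layers are connected, so stored data is exposed to faults at every layer.

**Definition 1 ($(\delta,\eta)$ error model).** After each layer, including the input layer, an adversary replaces up to $\delta P$ outputs by arbitrary numbers in $[-1,1]$. It also moves every other output by at most $\eta$, within $[-1,1]$. The next layer reads the altered vector. The adversary knows everything and may choose new locations in each layer.

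**Problem formulation.** The physical network receives $\mathrm{Enc}(x^0)$. Its last layer $y$ must satisfy $\mathrm{Dec}(y)=x^L$ for every input and every adversary. The maps $\mathrm{Enc}$ and $\mathrm{Dec}$ may not depend on the weights or on $L$, so they do none of the computation.

**Theorem 1 (Coded neural networks).** *For every $\varepsilon>0$ there is $\delta>0$, and for every $c$ there is $C$, such that the following holds for all large $n$. Every threshold network of width $n$ and depth $L$ is simulated correctly in the $(\delta,n^{-C})$ error model by a $\tanh$ network with*

*(a) width $O(n^{1+\varepsilon})$ and depth $O(L\log^2 n)$,*

*and also by a $\tanh$ network with*

*(b) width $O(n)$ and depth $O(Ln^{\varepsilon})$.*

*All weights and biases have magnitude at most $n^C$, and the encoder is linear.*

**Remark 1.** Neither $\delta$ nor the precision depends on $L$. The network can run for arbitrarily long, and every position may be corrupted many times.

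## III. Motivating Example: Random Faults in Threshold Circuits

We first illustrate feedback in von Neumann's setting, where the circuit need not be layered and its inputs are correct and uncoded. Each gate fails independently with probability at most $1/100$, and then outputs an arbitrary sign.

The average of $b$ copies of a gate typically has error at least of order $1/\sqrt b$. This is too coarse for a gate that adds many such averages. We therefore measure the error that actually occurred and compensate for it.

**Theorem 2.** *Consider a circuit with $s$ threshold gates, at most $s$ inputs, one output, and integer weights of magnitude at most $s^c$. It can be simulated by $O(s\log^2 s)$ faulty threshold gates, with error probability at most $1/100+1/s$.*

*Proof.* As before, assume that all pre-activations are nonzero integers, and let $s>2$. For each gate $v$ with correct value $x_v$, we build a linear form $S_v$ in the outputs of faulty gates such that $|S_v-x_v|\le s^{-c-2}$. An input serves as its own form.

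Given the forms of its predecessors, the single gate $\operatorname{sgn}(\sum_u w_uS_u+\theta)$ computes $x_v$ unless it fails. Make $b=O(\log s)$ copies of this gate.

Start with $S=0$ and $R=1$, so that $|x_v-S|\le R$. A stage consists of $b$ pairs of gates. The first gate of a pair takes the majority $t$ of the copies, and the second outputs $\operatorname{sgn}(t-S)$. Let $z$ be the average of the outputs of the second gates.

By the Chernoff bound, with probability at least $1-1/s$, failures affect at most $b/8$ members of each of the $O(s\log s)$ groups of copies or pairs. In that event $z\cdot\operatorname{sgn}(x_v-S)\in[3/4,1]$. Replacing $S$ by $S+Rz/2$ then gives $|x_v-S|\le 5R/8$, so $O(\log s)$ stages suffice. The output is one copy of the original output gate. ∎

An adversary defeats this construction by attacking the gates of a single $v$. The rest of the paper spreads every value, and every correction, over an entire layer.

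## IV. Self-Correcting Real-Number Codes

Fix an integer $d\ge3$. Throughout, "bounded" means bounded in terms of $d$. Let $\Delta=2^{14}$, fix a prime $q\ge 25^{2d\Delta}$, and let $m$ be large. Put
$$G=\mathbb F_q^m,\qquad r=\Delta m,\qquad Q=rq^m,\qquad N=Q^d .$$

### A. Registers and steps

A *register* is a real array indexed by $[Q]^d$. A program uses a bounded number of registers and two kinds of steps.

- In a **local step**, each new entry is a formula of bounded size in the old entries, built from real constants, $+$, $\times$, $\max$ and $\min$. Each old entry occurs in a bounded number of formulas.
- A **probed step** forms *probes* $z_p=\tanh(y_p/s)$ at some positions $p$ of one register $y$. It then adds a linear image of $z$ to each register. These linear maps may be dense.

**Lemma 1 (Realization by neurons).** *Let $H\ge N$ bound the magnitudes of all constants, gains $1/s$ and matrix entries of a program. The program can be run by a $\tanh$ network with $O(N)$ neurons per layer, $O(1)$ layers per step, and weights and biases of magnitude $H^{O(1)}$. Each entry is held by one neuron, and its value is $H^5$ times that neuron's output.*

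*Suppose that $\eta\le H^{-C_0}$, for a suitable constant $C_0$. Then all probes lie in $[-1,1]$, and in every step the following hold with at most $O(\delta)N$ exceptions.*

1. *Each probe is within $1/H$ of $\tanh(y_p/s)$.*
2. *If the formula for an entry, evaluated on the actual old entries and actual probes, has a value $v$ with $|v|\le H$, then the new entry is within $1/H$ of $v$.*

The proof is in Appendix A.

### B. The codes

An array $y$ is *$(\rho,\nu)$-close* to $c$ if $|y_p-c_p|\le\nu$ outside a fraction $\rho$ of the positions. We call $\nu$ the *tolerance*, and we call the exceptional positions *bad*.

**Definition 2.** A family of real linear codes is *self-correcting* if it has a local map $\mathcal R$ with bounded constants, called its *corrector*, and constants $\rho_0,\Lambda_0>0$ with the following property. If $y$ is $(\rho,\nu)$-close to a codeword $c$ and $\rho\le\rho_0$, then $\mathcal R(y)$ is $(\rho/2,\Lambda_0\nu)$-close to $c$.

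We use two codes of length $Q$. The first is a real Tanner code $\mathcal T$ on an expander.

For the second, choose nonzero $v_1,\dots,v_r\in G$ such that every nonzero $\xi\in G$ is orthogonal to at most $r/512$ of them. Put $w=\lfloor q/25\rfloor$ and $\chi_\xi(a)=e^{2\pi \mathrm i\langle\xi,a\rangle/q}$. Define the Bohr sets
$$\Omega_j=\{\xi\in G:\ \langle\xi,v_i\rangle\in\{-jw,\dots,jw\}\pmod q\ \text{ for all } i\}.$$
Let $\mathcal B_j$ consist of the real functions on $G$ that are linear combinations of the $\chi_\xi$ with $\xi\in\Omega_j$. We store each value $r$ times, so that $\mathcal B_j$ is a code on $G\times[r]$, of length $Q$. These codes are nested and contain the constants. Since $\Omega_i+\Omega_j\subseteq\Omega_{i+j}$, pointwise products satisfy
$$\mathcal B_i\cdot\mathcal B_j\subseteq\mathcal B_{i+j}. \tag{1}$$

A *product code* is a $d$-fold tensor product in which each factor is $\mathcal T$ or $\mathcal B_6$.

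**Lemma 2.** *The vectors $v_i$ exist, and $\mathcal T$ can be chosen so that every product code is self-correcting and*
$$\dim\mathcal T\ge Q/2,\qquad Q^{1-1/d}\le\dim\mathcal B_1\le q^m .$$

The proof is in Appendix B.

Every real linear code has an information set whose systematic basis has all entries in $[-1,1]$. To obtain one, choose a maximal minor of a generator matrix with the largest absolute value, and apply Cramer's rule. We always use such information sets.

### C. Protected steps

Each register has an *ideal value*. A local step acts on ideal values by its formulas. A probed step adds to them the prescribed linear images of the **actual** probes, whether these are faulty or not. In our programs every ideal value lies in a product code that is known in advance.

A *protected step* is a step followed by one further local step, which applies a fixed iterate of the appropriate corrector to each register.

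**Lemma 3.** *For every sufficiently small constant $\rho>0$ there are constants $\delta>0$ and $\Lambda\ge 1$ with the following property. Suppose that the registers used to compute a new register are $(\rho,\nu)$-close to their ideal values. Suppose also that its formulas are $\Gamma$-Lipschitz in the maximum norm within distance $\nu$ of the ideal inputs. After the protected step, the new register is $(\rho,\nu')$-close to its ideal value, where*
$$\nu'=\Lambda(\Gamma\nu+1/H),$$
*provided that $\nu'\le1$ and the ideal entries have magnitude at most $H/2$. In a probed step, $\Gamma=1$ and only the register's own tolerance enters.*

*Proof.* Each old entry is used a bounded number of times. So, for some constant $F_0$ and small $\delta$, the step leaves at most a fraction $F_0\rho+O(\delta)\le(F_0+1)\rho$ of bad positions, at tolerance $\Gamma\nu+1/H$. Faulty probes add no bad positions, because they are included in the ideal value.

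Take $\rho$ so small that $(F_0+1)\rho\le\rho_0$. A bounded number of corrector iterations reduces the bad fraction to $\rho/2$ and multiplies the tolerance by a constant. By Lemma 1, executing these iterations adds $O(\delta)\le\rho/2$ to the bad fraction and $1/H$ to the tolerance. ∎

## V. Coded Dense Layers by Recorded Feedback

The probes must see most of a vector's energy, whichever of them the adversary attacks. Let $\mathcal J$ be an information set of $\mathcal T$, of size $J\ge Q/2$. For a matrix $V$, let $V_T$ denote its rows indexed by $T$.

**Lemma 4.** *There are a constant $\tau>0$ and a $J\times k_0$ matrix $U$ with orthonormal columns, where $k_0=\Theta(Q)$, such that $V=U^{\otimes d}$ satisfies*
$$\|V_T\|\le 1/20\qquad\text{whenever } |T|\le 25\tau^2J^d. \tag{2}$$

The proof is in Appendix C.

Let $g_u\in\mathcal T$ be the codeword whose restriction to $\mathcal J$ is column $u$ of $U$. Put $K=k_0^d=\Theta(N)$. We encode $x\in\mathbb R^K$ as
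$$E(x)=\sum_{u\in[k_0]^d}x_u\; g_{u_1}\otimes\cdots\otimes g_{u_d}\ \in\ \mathcal T^{\otimes d}.$$
The restriction of $E(x)$ to $\mathcal J^d$ is $Vx$, and the matrix of $E$ has entries of magnitude at most $\sqrt N$.

We now fix $\rho$ small enough for Lemma 3 and such that $2^{d+1}\rho\le9\tau^2$. We then fix $\delta$ small enough for Lemma 3 and such that $\delta P\le\rho N$. Both constants depend only on $d$.

**Theorem 3 (Coded dense layers).** *For every $a\ge1$ there is $a'$ such that the following holds when $H\ge N^{a'}$. Let $\Phi_1,\Phi_2$ be linear maps from $\mathbb R^K$ into product codes, with matrix entries of magnitude at most $N^a$. There is a program of $O(a\log N)$ protected steps with this property. If its input is $(\rho,N^{-a'})$-close to $E(x)$ and $\|x\|_2\le N^a$, then its two outputs are $(\rho,N^{a'}/H)$-close to $\Phi_1x'$ and $\Phi_2x'$, for some $x'$ with $\|x-x'\|_2\le N^{-a}$.*

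*Proof.* We keep a residual register with ideal value $E(x_j)$, where $x_0=x$, and two accumulators that start at zero. Put
$$R_j=2^{-j}N^a,\qquad s_j=\frac{R_j}{\tau\sqrt{J^d}} .$$
Step $j$ probes the residual register on $\mathcal J^d$ with gain $1/s_j$. Let $z$ be the actual vector of probes. The step subtracts $E(s_jV^{\mathsf T}z)$ from the residual register and adds $\Phi_i(s_jV^{\mathsf T}z)$ to accumulator $i$. These are codewords for every $z$. Hence
$$x_{j+1}=x_j-s_jV^{\mathsf T}z,$$
and the accumulators have ideal values exactly $\Phi_i(x-x_{j+1})$.

We run $\lceil2a\log_2N\rceil$ steps and prove by induction that $\|x_j\|_2\le R_j$. As long as this holds, all constants and ideal entries are $N^{O(a)}$. By Lemma 3, the residual register has tolerance $\nu_j\le N^{O(a)-a'}$, and the accumulators have tolerance $N^{O(a)}/H$. Choose $a'$ large enough for the side conditions of Lemmas 1 and 3, for the stated output tolerance, and for
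$$\nu_j/s_j+1/H\le\tau/10 .$$

Put $u=Vx_j/s_j$, so that $\|u\|_2\le\tau\sqrt{J^d}$. Since $V^{\mathsf T}V=I$,
$$x_{j+1}=s_jV^{\mathsf T}(u-z). \tag{3}$$

Let $T\subseteq\mathcal J^d$ contain the bad positions, the faulty probes, and the positions where $|u_p|>1/4$. The first two kinds number at most $2\rho N\le9\tau^2J^d$. The third kind numbers at most $16\tau^2J^d$. Thus (2) applies to $T$.

On $T$ we use only that $|z_p|\le1$:
$$\|(u-z)_T\|_2\le\|u\|_2+\sqrt{|T|}\le6\tau\sqrt{J^d}.$$
Outside $T$ we have $|z_p-\tanh u_p|\le\tau/10$ and $|u_p-\tanh u_p|\le|u_p|^3/3\le|u_p|/48$. Substituting in (3),
$$\|x_{j+1}\|_2\le s_j\tau\sqrt{J^d}\left(\frac6{20}+\frac1{10}+\frac1{48}\right)<\frac{R_j}2 .$$
This completes the induction. The final residual has norm at most $N^{-a}$, and $x'$ is $x$ minus this residual. ∎

Taking $\Phi_1=E\circ W$ multiplies a coded vector by an arbitrary matrix $W$, at constant rate.

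**Remark 2.** The output tolerance does not depend on the input tolerance. Each use of Theorem 3 therefore removes the analog noise accumulated so far, at the cost of a small change in the encoded vector.

## VI. Coded Nonlinear Activation

We build the activation from coordinatewise cubing, written $x^{\circ3}$.

Let $I\subseteq G$ be an information set of $\mathcal B_1$, with systematic basis $(\varphi_u)_{u\in I}$. Since $|I|\le q^m=Q/r$, for large $m$ we may identify $I$ with a subset of $[k_0]$. Put $k=|I|^{d-1}$. By Lemma 2,
$$N^{1-2/d}\le k\le K/2. \tag{4}$$

For $x\in\mathbb R^k$, define
$$F(x)=\sum_{u\in I^{d-1}}x_u\;\mathbf 1\otimes\varphi_{u_1}\otimes\cdots\otimes\varphi_{u_{d-1}} .$$
Let $\iota:\mathbb R^k\to\mathbb R^K$ place a vector on the coordinates $I^{d-1}\times\{1\}$, with zeros elsewhere.

Cubing $F(x)$ entrywise cubes the encoded values. The result need not be well spread in the sense of (2), so we cannot probe it. We first convert it to the encoding $E$ by local steps.

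**Theorem 4 (Coded cubing).** *For every $a\ge1$ there are $a''$ and a program of $O(\log N)$ protected local steps with the following property. Suppose that the input is $(\rho,\nu)$-close to $F(x)$, where $\|x\|_\infty\le N^a$ and $\nu+1/H\le N^{-a''}$. Then the output is $(\rho,N^{a''}(\nu+1/H))$-close to $E(\iota(x^{\circ3}))$.*

*Proof.* Cube every entry. By (1), the ideal array now lies in $\mathbf 1\otimes\mathcal B_3^{\otimes(d-1)}$. Its value at $u\in I^{d-1}$ is $x_u^3$.

For $u\in I$, let $D_u(p)=\sum_{\xi\in\Omega_3}\chi_\xi(u-p)$. Since $\Omega_3$ is symmetric, $D_u\in\mathcal B_3$. Fourier inversion gives
$$\frac1{|G|}\sum_{p\in G}f(p)D_u(p)=f(u)\qquad\text{for all } f\in\mathcal B_3. \tag{5}$$

We perform stages $j=1,\dots,d-1$. Before stage $j$, the ideal array has code $\mathcal T$ in the directions before $j$, is constant in direction $j$, and has code $\mathcal B_3$ in the later directions. The stage has two parts.

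1. Multiply the entry at $(p_1,\dots,p_d)$ by the constant $\sum_{u\in I}g_u(p_j)D_u(p_{j+1})$. Direction $j$ now has code $\mathcal T$, and direction $j+1$ has code $\mathcal B_6$.
2. In direction $j+1$, average over the $m$ coordinates of $G$, one coordinate per step. Each step averages $q$ entries and is therefore local. It only deletes Fourier coefficients, so it preserves $\mathcal B_6$.

By (5), the stage acts on directions $j$ and $j+1$ as
$$\mathbf 1\otimes f\ \longmapsto\ \sum_{u\in I}f(u)\,g_u\otimes\mathbf 1 .$$
After the last stage, multiply each entry by $g_1(p_d)$. The ideal array is now
$$\sum_{u\in I^{d-1}}x_u^3\;g_{u_1}\otimes\cdots\otimes g_{u_{d-1}}\otimes g_1=E(\iota(x^{\circ3})).$$

Every ideal array above lies in a product code and has polynomially bounded entries. The cubing and the $d$ multiplications have polynomial Lipschitz constants. The $(d-1)m=O(\log N)$ averaging steps have Lipschitz constant $1$. Lemma 3 gives the stated tolerance. ∎

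## VII. The Proposed Coded Strategy and Its Performance

*Proof of Theorem 1.* Choose $m$ so that $n\le K/2$. Identify $\mathbb R^n$ with $n$ coordinates of $\mathbb R^K$ outside the image of $\iota$. The encoder places $H^{-5}E(x^0)$ on $N$ input neurons and zero on the others.

**Rounds.** A *round* applies a map
$$x\ \longmapsto\ Ax+A'(Bx)^{\circ3}+b \tag{6}$$
to a vector $x\in\mathbb R^n$ with $\|x\|_\infty\le2$. Here $B$ has $k$ rows, and all entries of $A,A',B,b$ have magnitude at most $2$. We implement it as follows.

1. Use Theorem 3 to produce registers for $E(Ax')$ and $F(Bx')$, where $A$ and $B$ ignore the coordinates outside $\mathbb R^n$.
2. Apply Theorem 4 to the second register, while the first undergoes protected identity steps. Add the two registers.
3. The sum encodes $Ax'$ and $(Bx')^{\circ3}$ on disjoint coordinates. Use Theorem 3 to form $Ax'+A'(Bx')^{\circ3}$, and add the constant codeword $E(b)$.

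The encoded result differs from (6) by at most $N^{O(1)-a}$, where the $O(1)$ is independent of $a$. Put
$$R=4n^{c+1},\qquad \zeta=\frac1{200R}.$$
Fix $a$ large enough for the magnitude hypotheses of Theorems 3 and 4, and such that a round has error at most $\zeta/(3n)$ in each coordinate.

Between two uses of Theorem 3 there are $O(\log N)$ steps, of which only boundedly many have Lipschitz constant larger than $1$. By Remark 2, the tolerance at the start of every use is at most $N^{a'''}/H$, for a constant $a'''$ independent of $H$ and $L$. Choose $H$ to be a sufficiently large power of $N$, and then choose $\eta=H^{-O(1)}$ small enough for Lemma 1 and for the input register to have tolerance $1/H$. All hypotheses now hold in every round. A round takes $O(\log N)$ layers.

**One layer of the threshold network.** Suppose that the encoded vector $\hat x$ satisfies $\|\hat x-x^{l-1}\|_\infty\le3\zeta$. One round computes $(W^l\hat x+\theta^l)/R$. The exact pre-activations have magnitudes between $1$ and $2n^{c+1}$. Hence each coordinate of the result has the sign of the corresponding coordinate of $x^l$, and has magnitude in $[1/(2R),3/4]$.

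Next we repeatedly apply the Newton–Schulz polynomial $\psi(t)=(3t-t^3)/2$ to all coordinates. A round can apply $\psi$ to any $k$ coordinates and keep the others, so one iteration takes $\lceil n/k\rceil$ rounds. Since $|\psi'|\le2$ on $[-3/2,3/2]$, an iteration has total error at most $\zeta$ in each coordinate.

The polynomial $\psi$ is odd, so consider a positive coordinate $t$. If $1/(2R)\le t\le3/4$, the next value lies between $1.2\,t$ and $1+\zeta$. If $|1-t|\le1/4$, then
$$|1-\psi(t)|=\tfrac12(1-t)^2(2+t)\le\tfrac12|1-t| .$$
After $O(\log n)$ iterations the encoded vector is therefore within $3\zeta$ of $x^l$. This is the hypothesis needed for the next layer.

**Decoding.** The decoder reads the final register and applies its corrector $\lceil\log_2N\rceil+1$ times. No bad position remains, and the tolerance is $N^{O(1)}/H$. It then applies $V^{\mathsf T}$ to the entries on $\mathcal J^d$ and takes the signs of the $n$ data coordinates. If $H$ is a large enough power of $N$, the result is $x^L$.

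**Cost.** The width is $O(N)$ and the depth is $O(L\lceil n/k\rceil\log n\log N)$. Consecutive values of $m$ change $N$ by a bounded factor.

For (a), choose $d$ with $(1-2/d)^{-1}<1+\varepsilon$, and the least $m$ with $N^{1-2/d}\ge n$. Then $n\le k\le K/2$ by (4), and $N=O(n^{1+\varepsilon})$.

For (b), choose $d$ with $2/d<\varepsilon$, and the least $m$ with $K\ge2n$. Then $N=\Theta(n)$ and $n/k=O(n^{2/d})$.

In both cases $H$ is polynomial in $n$, which gives the bounds on the weights and on $\eta$. ∎

Table I compares the strategies on a worst-case dense network. The cost is the total number of physical units spent on one original layer. Replication fails as soon as all copies of one neuron are overwritten.

**Table I. Cost and tolerance to adversarial faults**

| Strategy | Cost per original layer | Tolerated fraction of each layer |
|---|---|---|
| Replication of each neuron | any | at most $1/n$ |
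| Gate-level simulation protected by [6] | $\Omega(n^2/\log n)$ | $n^{-o(1)}$ |
| Theorem 1 | $O(n^{1+\varepsilon})$ for any fixed $\varepsilon>0$ | constant |

## VIII. Extension to Quantized Deep Networks

**Corollary 1.** *Consider a DNN with $L$ layers of $n$ units, whose weights, biases and activations are $O(\log n)$-bit fixed-point numbers. Suppose that its activation function, including rounding, has a Boolean circuit of size $\operatorname{polylog}n$. Then it is simulated bit for bit in the error model of Theorem 1 by a $\tanh$ network of width $O(n^{1+\varepsilon})$ and depth $L\operatorname{polylog}n$.*

*Proof.* Represent each activation by its bits. After scaling and shifting, a pre-activation is a nonnegative integer with $O(\log n)$ bits. It is an affine function of the input bits, with polynomially bounded coefficients.

Extract its binary digits from most to least significant. Each digit is a threshold function of the input bits and the earlier digits, which we carry along by identity gates. Then apply the activation circuit, using threshold gates for AND, OR and NOT.

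This gives a threshold network of width $n\operatorname{polylog}n$ and depth $L\operatorname{polylog}n$. Apply Theorem 1(a) with $\varepsilon/2$. ∎

## IX. Discussion and Conclusions

Dense connectivity keeps its computational advantage even when an adversary controls a constant fraction of every layer. The construction needs neither a master node nor a reliable decoder inside the network. It relies on two features of a neuron: its output is bounded, and all of its readers see the same value.

The result has several limitations.

- The weights are fixed. We protect the execution of a network, but not the weight updates treated in [2].
- The constant $\delta$ is very small, and the other constants are far from practical.
- The matrix $U$ and the directions $v_i$ are obtained by random choice.
- We do not obtain linear width and polylogarithmic slowdown together. The loss comes entirely from the rate of $\mathcal B_1$.
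- Our multiplication uses the curvature of $\tanh$. We do not know whether the physical network can consist of piecewise-linear neurons alone.

## Appendix A. Proof of Lemma 1

For $t>0$ and real $x$,
$$\frac{\tanh(tx)}t=x+O(t^2|x|^3),$$
$$\frac{\tanh(1+tx)+\tanh(1-tx)-2\tanh1}{t^2\tanh''(1)}=x^2+O(t^2x^4),$$
$$x\tanh(x/t)=|x|+O(t).$$
Products follow from squares by polarization, and $\max$ and $\min$ follow from absolute values. So each elementary operation can be approximated within $\sigma$, on inputs of magnitude at most $M$, by an affine read-out of a bounded number of neurons. The weights are $(M/\sigma)^{O(1)}$, and neuron noise of size $(\sigma/M)^{C_1}$ is harmless for a suitable constant $C_1$.

All stored values, including corrupted ones, lie in $[-H^5,H^5]$. On this range a formula of bounded size has intermediate values and Lipschitz constants $H^{O(1)}$. Composing the approximations gives a subnetwork of bounded size that evaluates the formula within $1/(2H)$ on the entire range. Affine read-outs are absorbed into the next layer's weights.

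A final neuron stores the read-out $\hat v$ as $\tanh(H^{-5}\hat v)$. When $|\hat v|\le 2H^2$, this adds an error $O(H^{-4}+H^5\eta)$. We give each entry its own subnetwork, and pad the subnetworks to equal depth with identity operations.

A probed step takes two layers. The first contains one neuron for each probe and one copying neuron for each entry. The second contains one neuron for each entry, which adds the required linear form in the probes to the copied value. If the result has magnitude at most $H$, then the old value had magnitude at most $H+NH\le2H^2$. The storage estimate therefore applies in both layers.

Charge each overwritten neuron to the entry or probe that it helps to produce. A step has $O(1)$ layers of $O(N)$ neurons, so there are $O(\delta)N$ exceptions. ∎

## Appendix B. Proof of Lemma 2

### A. Expanders and local decoding

By [19], for every number of vertices per side there is a $\Delta$-regular bipartite multigraph whose normalized second singular value is at most
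$$2\sqrt{\Delta-1}/\Delta\le\mu:=2^{-6}.$$
Let $S$ be a set of density $s\le\vartheta/2$ on one side. By Chebyshev's inequality, the vertices on the other side that send at least a fraction $\vartheta$ of their edges to $S$ have density at most
$$4\mu^2s/\vartheta^2. \tag{7}$$

Consider a fixed real code whose words remain determined after any $2e$ coordinates are deleted. For sets $X,Y$ of $e$ coordinates each, choose a linear form $\lambda_{X,Y}$ that avoids $X\cup Y$ and returns coordinate $i$ of every codeword. Decode coordinate $i$ as
$$\max_X\min_Y\lambda_{X,Y}(y). \tag{8}$$
Suppose that $y$ is within $\nu$ of a codeword $c$ outside a set $Z$ of size $e$. Every term with $X=Z$ or $Y=Z$ equals $c_i+O(\nu)$. Taking $X=Z$ bounds (8) from below, and taking $Y=Z$ bounds it from above. Thus (8) equals $c_i+O(\nu)$.

### B. The code $\mathcal T$

Place the $Q$ entries on the edges of such a graph, with $Q/\Delta$ vertices per side. Require the entries at each vertex to be the values at $1,\dots,\Delta$ of a real polynomial of degree less than $3\Delta/4$. There are $Q/2$ constraints, so $\dim\mathcal T\ge Q/2$.

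The corrector applies (8) with $e=\Delta/8$ at all left vertices, and then at all right vertices. Let $\rho\le1/128$. At most a fraction $8\rho$ of the left vertices have more than $e$ bad edges. After the first pass, only edges at these vertices can be bad. By (7), the second pass leaves a bad fraction of at most $4\mu^2\cdot8\rho\cdot64=\rho/2$.

### C. The directions and the dimension of $\mathcal B_1$

Choose the $v_i$ independently and uniformly from $G\setminus\{0\}$. A fixed $\xi\ne0$ is orthogonal to each of them with probability at most $1/q$. Since $r/512=32m$, the probability that some $\xi$ violates the requirement is at most $q^m2^{\Delta m}q^{-32m}<1$.

Partition $\mathbb F_q$ into $25$ intervals with at most $w+1$ elements each. Classify each $\xi\in G$ by the intervals that contain its $r$ values $\langle\xi,v_i\rangle$. Some class has at least $q^m/25^r$ elements, and differences of its elements lie in $\Omega_1$. Since $\Omega_1$ is symmetric, for large $m$ we obtain
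$$q^m\ \ge\ \dim\mathcal B_1=|\Omega_1|\ \ge\ (q/25^\Delta)^m\ \ge\ q^{m(1-1/(2d))}\ \ge\ Q^{1-1/d}.$$

### D. The corrector of $\mathcal B_6$

On a line in direction $v_i$, a word of $\mathcal B_6$ is a trigonometric polynomial of degree at most $6w$. It is determined by any $12w+1\le q/2$ of its values, so (8) applies with $e=\lfloor q/4\rfloor$. The corrector makes two passes.

1. In copy $i$ of $G$, decode every line in direction $v_i$.
2. Replace the entry $(p,i)$ by a median of the entries $(p,i')$, where $i'$ ranges over the neighbors of $i$ in an expander with $r$ vertices per side.

Let $\rho\le2^{-10}$. Let $S_i\subseteq G$ be the union of the lines in direction $v_i$ that have more than $e$ bad entries in copy $i$. After the first pass, the bad entries of copy $i$ lie in $S_i$. Put $f=r^{-1}\sum_i\mathbf 1_{S_i}$. Its mean $\beta$ is at most $4\rho$.

The Fourier coefficient $\widehat{\mathbf 1_{S_i}}(\xi)$ vanishes unless $\langle\xi,v_i\rangle=0$. For $\xi\ne0$, the choice of directions and the Cauchy–Schwarz inequality give
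$$|\hat f(\xi)|^2\le\frac{2^{-9}}r\sum_i\big|\widehat{\mathbf 1_{S_i}}(\xi)\big|^2 .$$
By Parseval's identity, the mean of $f^2$ is at most $\beta^2+2^{-9}\beta$. So the points with $f(p)>1/4$ have density at most $16(\beta^2+2^{-9}\beta)$.

At any other point $p$, inequality (7) with $\vartheta=1/2$ shows that the second pass leaves at most a fraction $16\mu^2f(p)$ of the copies bad. The total bad fraction is therefore at most
$$16\beta(\beta+2^{-9}+\mu^2)\le64\rho\,(2^{-8}+2^{-9}+2^{-12})<\rho/2 .$$

### E. Tensor products

It suffices to treat two self-correcting codes with a common radius $\rho_0\le1$. Fix $j$ with $2^j\ge8/\rho_0$, and let $\rho\le\rho_0^2/2$. Apply the first corrector $j$ times to every row, and then the second corrector $j$ times to every column.

At most a fraction $\rho/\rho_0\le\rho_0/2$ of the rows start with bad fraction above $\rho_0$. After row correction, the bad entries in the other rows have total density at most $2^{-j}\rho$.

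Call a column *exceptional* if these latter entries occupy more than a fraction $\rho_0/2$ of it. Exceptional columns have density at most $2^{1-j}\rho/\rho_0$. Every other column has bad fraction at most $\rho_0$, so column correction reduces this fraction by the factor $2^{-j}$. The final bad fraction is at most
$$2^{1-j}\rho/\rho_0+2^{-j}(\rho/\rho_0+\rho)\le\rho/2 .$$
The combined map is local, and the tolerance grows by a constant factor. ∎

## Appendix C. Proof of Lemma 4

We use the following Gaussian estimate [20]. An $a\times b$ standard Gaussian matrix has norm at most $\sqrt a+\sqrt b+t$, except with probability $e^{-t^2/2}$. If $a\ge b$, its smallest singular value is at least $\sqrt a-\sqrt b-t$, with the same exceptional probability.

Put $\gamma=1/(20\sqrt d)$ and $k_0=\lfloor\gamma^2J/64\rfloor$. Choose $0<\alpha\le\gamma^2/64$ with $\alpha\ln(e/\alpha)<\gamma^2/32$.

Let $Z$ be a $J\times k_0$ standard Gaussian matrix. With probability tending to $1$, its smallest singular value is at least $\sqrt J/2$. Taking $t=\gamma\sqrt J/4$ and a union bound over sets of $\lfloor\alpha J\rfloor$ rows, we also have $\|Z_T\|\le\gamma\sqrt J/2$ for all $|T|\le\alpha J$. Then $U=Z(Z^{\mathsf T}Z)^{-1/2}$ has orthonormal columns, and $\|U_T\|\le\gamma$ for all such $T$.

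We show by induction on $j$ that
$$\|(U^{\otimes j})_T\|^2\le j\gamma^2\qquad\text{whenever } |T|\le(\alpha J)^j .$$
Slice the array $U^{\otimes j}x$ by its first index. At most $\alpha J$ slices contain more than $(\alpha J)^{j-1}$ points of $T$, and their total energy is at most $\gamma^2\|x\|_2^2$. Every other slice lies in the range of $U^{\otimes(j-1)}$, so by induction at most a fraction $(j-1)\gamma^2$ of its energy lies on $T$. Adding the two contributions proves the claim.

Taking $j=d$ and $\tau=\alpha^{d/2}/5$ gives (2). ∎
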